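\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\ISO}{\operatorname{ISO}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Group actions on geodesic Ptolemy spaces:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Foertsch and Schroeder proved that a geodesic Ptolemy space with a proper
cocompact action of a crystallographic, or virtually polycyclic, group is
equivariantly roughly isometric to a Euclidean space. We give a short
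elementary proof based on translation lengths. We also give short proofs of
their results on manifolds and on strict distance convexity.
\end{abstract}

\section{Introduction}

\subsection{Statement of Results}

We write $|xy|$ for the distance in a metric space $X$, and say that $X$ is
{\em Ptolemy} if any four points satisfy
\[
|xy|\,|uv|\le |xu|\,|yv|+|xv|\,|yu|.
\]
A group $\Ga\subset\ISO(X)$ acts {\em properly} if each $x\in X$ admits
$r>0$ with $|x\,\ga x|<r$ for only finitely many $\ga\in\Ga$. It acts
{\em cocompactly} if the translates of a compact set cover $X$. It is
{\em crystallographic of rank $n$} if it is isomorphic to a discrete
cocompact group of isometries of $\R^n$. A {\em rough isometry} is a map
$X\to Y$ which, for some constant $C$, changes distances by at most $C$ and
has $C$-dense image.

All five results below are due to Foertsch and Schroeder \cite{FS}, and we
keep their numbering. Our purpose is to simplify the proofs, above all that of
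the main theorem.

\begin{theorem}\label{thm:cryst}
Suppose that a crystallographic group $\Ga\subset\ISO(X)$ of rank $n$ acts
properly and cocompactly on a geodesic Ptolemy space $X$. Then there are a
cocompact isometric action of $\Ga$ on Euclidean $\R^n$ and a continuous
$\Ga$-equivariant rough isometry $\phi:X\to\R^n$.
\end{theorem}

\begin{theorem}\label{thm:manifold}
If moreover $X$ is a topological manifold, then the action on $\R^n$ and the
map $\phi$ can be chosen so that $\phi$ is an isometry.
\end{theorem}

A finitely generated subgroup of $\Ga$ is {\em straight} if its own word norm
is equivalent to the restriction of the word norm of $\Ga$.

\begin{theorem}\label{thm:straight}
If $\Ga\subset\ISO(X)$ is any group acting properly and cocompactly on a
geodesic Ptolemy space, then its free abelian subgroups of finite rank are
straight.
\end{theorem}

\begin{corollary}\label{cor:solv}
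Theorems \ref{thm:cryst} and \ref{thm:manifold} remain true, for a suitable
$n$, when $\Ga$ is virtually polycyclic. The resulting homomorphism
$\Ga\to\ISO(\R^n)$ has finite kernel and crystallographic image.
\end{corollary}

A space is {\em proper} if its closed balls are compact. It is
{\em strictly distance convex} if $t\mapsto|p\,c(t)|$ is strictly convex for
every point $p$ and geodesic $c$ such that
$\bigl||p\,c(s)|-|p\,c(t)|\bigr|<|c(s)c(t)|$ for all $s\ne t$.

\begin{theorem}\label{thm:sdc}
Strict distance convexity holds in every proper geodesic Ptolemy space.
\end{theorem}

In contrast to \cite{FS}, we need this last result only for manifolds.

\subsection{Outline of the main ideas}

Let $A\cong\Z^n$ be the translation subgroup of $\Ga$, and let $\tau(\al)$ be
the stable translation length of $\al\in A$ on $X$. The Ptolemy inequality
shows in a few lines that $\tau(\al)$ is the minimum of $x\mapsto|x\,\al x|$.
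Since $A$ is abelian, this function is $A$-periodic. It therefore stays within
a constant of its minimum, and {\em the constant does not depend on $\al$}.
So $X$ is roughly isometric to $(A,\tau)$. Now $\tau$ extends to a Ptolemy
norm on $\R^n$, and such a norm is Euclidean. Every continuous equivariant map
$X\to\R^n$ is then a rough isometry, and a weighted mean provides one.

The proof of Theorem \ref{thm:cryst} consists of Sections \ref{sec:nvs} and
\ref{sec:groups} and the beginning of Section \ref{sec:main}. It quotes only
the properness of $X$ and Bieberbach's description of crystallographic groups.

\subsection{Earlier work}

The proof in \cite{FS} uses Theorem \ref{thm:sdc} to project $X$ to a minimal
invariant convex subset, obtained from Zorn's lemma. It shows that the Busemann
functions of axes are affine there, maps this subset to the dual of its space
of affine functions, identifies the image, and applies a theorem of Schoenberg
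\cite{Sch}. We keep Schoenberg's theorem and a discrete form of the existence
of axes \cite[Lemma 5.1]{FS}, and we prove both. The other steps are not needed
for Theorem \ref{thm:cryst}.

Two other routes are available. Xu \cite{X} has recently proved that locally
compact geodesic Ptolemy spaces are $\CAT(0)$, so that the flat torus theorem
applies. This gives more than we prove, namely an invariant flat, but it rests
on a long series of estimates. Alternatively, one can compare the metric with
$\tau$ by Burago's theorem on periodic metrics \cite{Bu}, which is mentioned as
an analogy in \cite{FS} and is proved for general length spaces in \cite{CeS}.
That proof uses a lemma of Burago and Perelman on cutting up curves in $\R^n$.
Our inequality \eqref{eq:key} is the Ptolemy case of Burago's theorem, obtained
without this lemma.

Translation lengths are a familiar source of norms on abelian groups; see
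\cite{GS} for biautomatic groups and \cite[Section 6]{DL} for spaces with convex
bicombings. Further sources are given where they are used.

\section{Normed Vector Spaces}\label{sec:nvs}

For completeness we include the classical ellipse argument of Day \cite{D} and
Schoenberg \cite{Sch}.

\begin{theorem}[Schoenberg]\label{thm:sch}
A Ptolemy norm $\|\cdot\|$ comes from an inner product.
\end{theorem}

\begin{proof}
The parallelogram law involves two vectors, so we may work in a plane. Choose
coordinates in which the standard disc has maximal area among the centred
ellipses contained in the unit ball. Then $\|\cdot\|\le\|\cdot\|_2$, and
$S=\{u\in S^1\mid\|u\|=1\}$ is closed and symmetric.

The set $S$ does not lie in a line through $0$. Otherwise assume
$S\subset\{\pm e_1\}$, and let $T=\operatorname{diag}(1-\ep,1+2\ep)$ with
$\ep>0$ small. For $u\in S^1$ with $2|u_2|\le|u_1|$ we have
$\|Tu\|\le\|Tu\|_2\le1$. On the rest of $S^1$ we have $\sup\|u\|<1$, so again
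$\|Tu\|\le1$. As $\det T>1$, this contradicts maximality.

For $u,v\in S$, the Ptolemy inequality for $u,-u,v,-v$ gives
\[
4\le\|u+v\|^2+\|u-v\|^2\le\|u+v\|_2^2+\|u-v\|_2^2=4,
\]
so $\|u+v\|=\|u+v\|_2$. A component of $S^1\setminus S$ would be an arc of
length less than $\pi$ with endpoints $u,v\in S$, and its midpoint would lie in
$S$. Hence $S=S^1$.
\end{proof}

\section{Groups operating on $X$}\label{sec:groups}

Let $\Ga\subset\ISO(X)$ act properly and cocompactly on a geodesic Ptolemy
space. Like any geodesic space with such an action, $X$ is proper
\cite[I.8.4(1), I.3.7]{BH}. Consequently, for $o\in X$ and $R>0$, only finitely
many $\ga$ satisfy $|o\,\ga o|\le R$. Indeed, otherwise $\ga_io$ would converge
for some distinct $\ga_i$, and the elements $\ga_j^{-1}\ga_i$ would violate
properness at $o$. Put
\[
d_\ga(x)=|x\,\ga x|,\qquad
\tau(\ga)=\lim_{k\to\infty}\tfrac1k\,|x\,\ga^kx|.
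\]
The limit exists by subadditivity and does not depend on $x$. Thus $\tau$ is
invariant under conjugation, $\tau(\ga^k)=|k|\,\tau(\ga)$, and
$\tau(\ga)\le d_\ga$.

\begin{lemma}\label{lem:min}
For every $\ga\in\Ga$ we have $\tau(\ga)=\min d_\ga$. On the elements of
infinite order, $\tau$ is bounded away from $0$.
\end{lemma}

\begin{proof}
Let $K$ be compact with $\Ga K=X$. Then $L=\inf d_\ga$ is the infimum of
$\min_Kd_g$ over the conjugates $g$ of $\ga$. For each $R$, only finitely many
$g\in\Ga$ have $\min_Kd_g\le R$. So the infimum $L$ is attained, and its
nonzero values, as $\ga$ varies, are bounded away from $0$. If $L=0$, then
$\ga$ fixes a point and has finite order.

It remains to show $\tau(\ga)\ge L$ when $L>0$. Choose $x_0$ with
$d_\ga(x_0)=L$ and a midpoint $x_1$ of $x_0$ and $\ga x_0$, and put
$x_{j+2}=\ga x_j$. Then $|x_jx_{j+1}|=L/2$ and $|x_jx_{j+2}|\ge L$ for all
$j\ge0$. With $r_j=|x_0x_j|$, the Ptolemy inequality for
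$x_0,x_j,x_{j-1},x_{j+1}$ gives
\[
L\,r_j\le\tfrac L2\,(r_{j-1}+r_{j+1})\qquad(j\ge1).
\]
Thus the differences $r_{j+1}-r_j$ are nondecreasing, and the first one is
$L/2$. Hence $|x_0\,\ga^kx_0|=r_{2k}\ge kL$.
\end{proof}

\begin{proposition}\label{prop:norm}
Let $A\subset\Ga$ be a subgroup with an isomorphism $A\to\Z^n$,
$\al\mapsto\bar\al$. There is an inner product on $\R^n$ whose norm satisfies
$\|\bar\al\|=\tau(\al)$ for all $\al\in A$.
\end{proposition}

\begin{proof}
The formula $\|\bar\al/k\|=\tau(\al)/k$, $k\ge1$, defines an absolutely
homogeneous function on $\Q^n$. Since $A$ is abelian,
\[
\|\bar\al-\bar\beta\|=\lim_{k\to\infty}\tfrac1k\,|\al^ko\;\beta^ko|.
\]
So the triangle and Ptolemy inequalities pass from $X$ to $\Z^n$, and by
scaling to $\Q^n$. In particular $\|\cdot\|$ is Lipschitz, and it extends to a
Ptolemy seminorm on $\R^n$.

Suppose that $\|v\|=0$ and $v\ne0$. Two of the multiples of $v$ can be found
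arbitrarily close to each other in $\R^n/\Z^n$. Hence
$\bar\al_i-k_iv\to0$ for suitable $\al_i\in A$ and integers $k_i\ge1$. Then
$\bar\al_i\ne0$ for large $i$, while $\tau(\al_i)=\|\bar\al_i-k_iv\|\to0$,
contrary to Lemma \ref{lem:min}. So $\|\cdot\|$ is a norm, and Theorem
\ref{thm:sch} applies.
\end{proof}

\section{Proof of Theorems \ref{thm:cryst}, \ref{thm:straight} and Corollary
\ref{cor:solv}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:cryst}]
Bieberbach's theorem \cite[Theorem 3.2.1]{W}, written in a lattice basis, says:
\begin{itemize}
\item[$(*)$] $\Ga$ acts on $\R^n$ by affine maps, and there are a normal
subgroup $A$ of finite index and an isomorphism $A\to\Z^n$,
$\al\mapsto\bar\al$, such that $\al v=v+\bar\al$ for $\al\in A$, $v\in\R^n$.
\end{itemize}
Give $\R^n$ the Euclidean norm of Proposition \ref{prop:norm}. The linear part
of $\ga\in\Ga$ sends $\bar\al$ to $\overline{\ga\al\ga^{-1}}$. It therefore
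preserves the norm on $\Z^n$, and hence on $\R^n$. Thus $\Ga$ acts
isometrically and cocompactly on this Euclidean space.

As $A$ has finite index, $AK=X$ for some compact $K$. Let $D=\diam K$. For
$\al\in A$ the function $d_\al$ is $A$-invariant, so it takes all its values on
$K$. It is $2$-Lipschitz, and its minimum is $\|\bar\al\|$ by Lemma
\ref{lem:min}. Therefore
\begin{equation}\label{eq:key}
\|\bar\al\|\le|x\,\al x|\le\|\bar\al\|+2D\qquad(x\in X,\ \al\in A).
\end{equation}

Fix $o\in K$ and define
\[
w_\ga(x)=\max\{0,\,D+1-|x\,\ga o|\},\qquad
\phi(x)=\frac{\sum_{\ga\in\Ga}w_\ga(x)\,\ga(0)}{\sum_{\ga\in\Ga}w_\ga(x)}.
\]
The sums are locally finite and the denominator is at least $1$, so $\phi$ is
continuous. It is equivariant because $w_{g\ga}(gx)=w_\ga(x)$ and affine maps
preserve weighted means.

Write two given points as $x=\al p$, $y=\beta q$ with $\al,\beta\in A$ and
$p,q\in K$. Consecutive terms of the list
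\[
|xy|,\qquad|\al p\;\beta p|,\qquad\|\bar\al-\bar\beta\|,\qquad
\|\phi(x)-\phi(y)\|
\]
differ by at most $D$, $2D$ and $\diam\phi(K)$, by the triangle inequality,
\eqref{eq:key} and equivariance, respectively. Finally, $\phi(X)$ contains
$\phi(o)+\Z^n$. So $\phi$ is a rough isometry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:straight}]
The group $\Ga$ is finitely generated \cite[I.8.19]{BH}. Let $A\cong\Z^n$ be a
subgroup. By Proposition \ref{prop:norm} and the equivalence of norms on
$\R^n$, there are constants $C_1,C_2,C_3$ such that the word norms of all
$\al\in A$ satisfy
\[
|\al|_A\le C_1\tau(\al)\le C_1|o\,\al o|\le C_2|\al|_\Ga\le C_3|\al|_A.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:solv}]
We establish $(*)$ by two standard arguments; for the first compare \cite{GS}
and \cite[Chapter II.7]{BH}.

Let $1=G_0\lhd G_1\lhd\dots\lhd G_l$ have cyclic quotients, with $G_l$ of finite
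index in $\Ga$. We show inductively that each $G_i$ contains some $\Z^r$ with
finite index. Let $A\cong\Z^r$ have finite index in $G_{i-1}$. We may assume
that $G_i/G_{i-1}$ is infinite, generated by the class of $t$. Intersecting the
finitely many subgroups of $G_{i-1}$ with the same index as $A$, we may also
assume $tAt^{-1}=A$. Conjugation preserves $\tau$, whose level sets in $A$ are
finite by Proposition \ref{prop:norm}. So some $t^k$, $k\ge1$, commutes with a
basis of $A$, and $A\times\langle t^k\rangle\cong\Z^{r+1}$ has finite index in
$G_i$.

It follows that $\Ga$ has a normal subgroup $A\cong\Z^n$ of finite index.
Define linear maps $L_\ga$ of $\R^n$ by
$L_\ga\bar\al=\overline{\ga\al\ga^{-1}}$. Using coset representatives, choose
$f:\Ga\to\Z^n$ with $f(\al g)=\bar\al+f(g)$ for $\al\in A$. For fixed $\ga$ the
vector $f(\ga g)-L_\ga f(g)$ depends only on the coset $Ag$; let $c(\ga)$ be
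its mean over the cosets. Then $c(\ga\ga')=c(\ga)+L_\ga c(\ga')$ and
$c(\al)=\bar\al$. So $\ga v=L_\ga v+c(\ga)$ is an action as in $(*)$.

The proof of Theorem \ref{thm:cryst} used only $(*)$. The kernel of the action
meets $A$ trivially, so it is finite. The image contains the lattice $\Z^n$
with finite index, so it is crystallographic. The proof of Theorem
\ref{thm:manifold} in Section \ref{sec:manifold} uses only the conclusion of
Theorem \ref{thm:cryst}, and applies unchanged.
\end{proof}

\section{Convexity}\label{sec:convexity}

A function on $X$ is {\em convex} if it is convex along every geodesic of
constant speed. If $m$ is a midpoint of $x$ and $y$, the Ptolemy inequality
gives $|pm|\le\frac12(|px|+|py|)$. So distance functions to points are convex.

For Theorem \ref{thm:sdc} we use the same configuration and the same three
Ptolemy inequalities as \cite[Section 4]{FLS} and \cite{FS}. One algebraic
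identity replaces their asymptotic expansions, as well as the reduction in
\cite{FS} to nearly isosceles triangles. A related estimate appears in
\cite[Lemma 2.4]{X}.

\begin{proof}[Proof of Theorem \ref{thm:sdc}]
Let $\bigl||px|-|py|\bigr|<|xy|$. We claim that some midpoint $m$ of $x$ and
$y$ satisfies $|pm|<\frac12(|px|+|py|)$. By scaling and symmetry, assume
$|px|=1+\eta$ and $|py|=1-\eta$, where $0\le2\eta<l:=|xy|$.

For $0<\ep<1$ choose $x',y'$ on geodesics from $p$ to $x,y$ with
$|xx'|=\ep|px|$ and $|yy'|=\ep|py|$. Let $m'$ be a midpoint of $x'$ and $y'$.
By properness, $m'$ converges along a sequence $\ep\to0$ to a midpoint $m$ of
$x$ and $y$. Suppose that $|pm|=1$, and put
\[
l'=|x'y'|,\quad\delta=|mm'|,\quad a=|x'm|,\quad b=|y'm|,\quad
a'=|xm'|,\quad b'=|ym'|.
\]
By convexity $a\le\frac12(|x'x|+|x'y|)\le l'/2+\ep$, and likewise for $b$.
Since $a+b\ge l'$, we get $|a-b|\le2\ep$. Also $a'+b'\ge l$ and
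$|a'-b'|\le2\delta$. The Ptolemy inequality for $p,m,x',y'$ gives
\[
l'\le(1-\ep)\bigl((1-\eta)a+(1+\eta)b\bigr)\le(1-\ep)(a+b+2\eta\ep),
\]
so $a+b\ge l'+\ep(l'-2\eta)$. Those for $x',m,x,m'$ and $y',m,y,m'$ add up to
$aa'+bb'\le ll'/2+2\ep\delta$. Therefore
\begin{align*}
ll'+\ep\,l(l'-2\eta)&\le(a+b)(a'+b')\\
&=2(aa'+bb')-(a-b)(a'-b')\le ll'+8\ep\delta.
\end{align*}
Thus $l(l'-2\eta)\le8\delta$, and in the limit $l\le2\eta$. This contradiction
proves the claim.

If $x\ne y$ were midpoints of $p$ and $q$, the claim would give a point $m$
with $|pm|<\frac12|pq|$ and $|qm|\le\frac12|pq|$. So midpoints, and hence
geodesics, are unique. The claim therefore holds for the midpoint of any
geodesic from $x$ to $y$, which gives strict convexity.
\end{proof}

The next argument is standard; compare \cite[II.5.12]{BH} and
\cite[Corollary 2.8]{FS}.

\begin{corollary}\label{cor:ext}
Let a proper geodesic Ptolemy space $X$ be a topological manifold. For
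$x\ne y$, the set $Z=\{z\in X\mid|xz|=|xy|+|yz|\}$ is unbounded.
\end{corollary}

\begin{proof}
Otherwise $Z$ is compact; let $z\in Z$ be farthest from $x$. If $z$ lies on the
geodesic from $x$ to $w$, then $w\in Z$, and so $w=z$. Geodesics are unique,
so by properness they depend continuously on their endpoints. The contraction
of $X$ to $x$ along geodesics therefore also contracts $X\setminus\{z\}$. Hence
$H_*(X,X\setminus\{z\})=0$, which is impossible in a manifold.
\end{proof}

\section{Proof of Theorem \ref{thm:manifold}}\label{sec:manifold}

As in \cite{FS}, we use that opposite Busemann functions have a bounded convex
sum. Since the rough isometry is already known, we can index these functions
linearly by $\R^n$. This makes the embedding theorem of Hitzelberger and
Lytchak \cite{HL} unnecessary.

\begin{proof}[Proof of Theorem \ref{thm:manifold}]
Every bounded convex function $f$ on $X$ is constant. Indeed, by Corollary
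\ref{cor:ext} a point $y\ne x$ lies on arbitrarily long geodesics starting at
$x$, which forces $f(y)\le f(x)$.

Let $\phi:X\to\R^n$ be a rough isometry with constant $C$, translated so that
$\phi(o)=0$. Say that $f:X\to\R$ has {\em slope} $u\in\R^n$ if $f$ is convex,
$f(o)=0$, and $f-\langle u,\phi\rangle$ is bounded. For a unit vector $u$, the
coarse density of $\phi(X)$ provides points $z_k$ with
\begin{equation}\label{eq:dir}
|oz_k|\to\infty,\qquad\phi(z_k)/\|\phi(z_k)\|\to-u.
\end{equation}
For any such sequence, the function
\[
b(x)=\limsup_{k\to\infty}\,(|xz_k|-|oz_k|)
\]
is convex and $1$-Lipschitz. Since
$\|v-\phi(z_k)\|-\|\phi(z_k)\|\to\langle u,v\rangle$ for all $v\in\R^n$, we
have $|b-\langle u,\phi\rangle|\le2C$. So $b$ has slope $u$, and by scaling
every slope occurs.

If $f$ and $g$ have slopes $u$ and $-u$, then $f+g$ is bounded and convex, so
$f=-g$. Hence there is exactly one function $f_u$ of each slope $u$, and
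$f_{-u}=-f_u$. By uniqueness, $f_{u+v}=f_u+f_v$ and $f_{\lambda u}=\lambda f_u$
for $\lambda\ge0$. We can thus define $\psi:X\to\R^n$ by
\[
\langle u,\psi(x)\rangle=f_u(x)\qquad(u\in\R^n).
\]
The properties of $b$ show that $\psi$ is $1$-Lipschitz and
$\|\psi-\phi\|\le2C$.

Given $x\ne y$, choose $z_k$ with $|oz_k|\to\infty$ in the set $Z$ of
Corollary \ref{cor:ext}. A subsequence satisfies \eqref{eq:dir} for some unit
vector $u$, and then
\[
\|\psi(x)-\psi(y)\|\ge f_u(x)-f_u(y)=b(x)-b(y)=|xy|.
\]
So $\psi$ is an isometric embedding. Its image is convex because $X$ is
geodesic, and it is $3C$-dense. A convex subset of $\R^n$ lying in no
half-space is all of $\R^n$, so $\psi$ is an isometry. It is equivariant for
the proper cocompact action $\ga\mapsto\psi\ga\psi^{-1}$.
\end{proof}

\end{document}
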